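\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CB}{{\rm CBorn}}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Mod}{{\rm Mod}}
\newcommand{\Cpt}{{\rm Cpt}}
\newcommand{\SSet}{{\rm SSet}}
\newcommand{\ot}{\mathbin{\widehat\otimes}}
\newcommand{\ii}{{\mathbf i}}

\begin{document}

\title{Bornological modules over simplicial $C^\infty$-rings:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Borisov and Kremnizer that attaches to every simplicial $C^\infty$-ring a combinatorial monoidal model category of complete bornological modules, compatibly with weak equivalences and base change. Homotopy invariance of the categories of modules is obtained by dimension shifting. Homotopy invariance of the pre-compact bornology comes from the fact that every functor preserves simplicial homotopies. Beyond the basic properties of bornological spaces, the only analysis used is elementary Fourier series.
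\end{abstract}

\tableofcontents

\section{Introduction}

Our aim is to give a short and elementary route to the quasi-coherent sheaves of D.~Borisov and K.~Kremnizer (\cite{BK}). The algebraic tensor square of $C^\infty(\R)$ is smaller than $C^\infty(\R^2)$, so base change fails for plain modules over $C^\infty$-rings. In \cite{BK} this is repaired by resolving a $C^\infty$-ring by free ones, equipping these with the pre-compact bornology $\Cpt$, and taking complete bornological modules over the resolution.

That this works is a theorem in four parts, which comprise Theorems 1--5 of \cite{BK} and the accompanying statements on flatness and on $\Cpt$. As in loc.\ cit., an arbitrary infinite regular cardinal $\kappa$ bounds the size of the Banach spaces involved.
\begin{itemize}
\item[(A)] The category $\CB^{<\kappa}$ is locally $\kappa$-presentable. Its simplicial objects, and more generally the modules over any simplicial commutative monoid in it, form a combinatorial simplicial monoidal model category in which the monoid axiom holds.
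\item[(B)] Cofibrant modules are flat, tensoring with a flat module preserves weak equivalences, and a weak equivalence of monoids gives a Quillen equivalence.
\item[(C)] On almost free simplicial $C^\infty$-rings $\Cpt$ is fully faithful and preserves finite coproducts. It preserves and reflects weak equivalences and trivial fibrations.
\item[(D)] The resulting categories of modules over simplicial $C^\infty$-rings are functorial, are homotopy invariant, and satisfy base change.
\end{itemize}
We prove all four parts without using any result of \cite{BK}. There are three main simplifications.

\smallskip

The first concerns (B). In \cite{BK} \S2.6 one builds almost free resolutions of modules by killing cycles in a quasi-abelian category, then cuts an acyclic module into layers and constructs a contracting homotopy on each layer. We use only the factorization axiom, the monoid axiom and one long exact sequence. They show that, for flat $M$ and acyclic $N$, the $n$-th homotopy group of $N\ot_AM$ embeds into the $(n-1)$-st homotopy group of $K\ot_AM$ for another acyclic $K$. Hence all these groups vanish.

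The second concerns (C). In \cite{BK} \S3.2 preservation of weak equivalences is reduced, by an exhaustion with finitely generated subrings, to exactness of $\Cpt$ on Fr\'echet spaces. In fact no property of $\Cpt$ is needed. A weak equivalence of almost free rings is a simplicial homotopy equivalence, and these are preserved by every functor.

The third concerns the analysis. Flatness of $l^1$, local separability of $C^\infty(\R^n)$ and the formula $C^\infty(\R^m)\ot C^\infty(\R^n)\cong C^\infty(\R^{m+n})$ are usually imported from the theory of Fr\'echet spaces and topological tensor products (\cite{Gr}, \cite{Tr} Thm.~51.6, \cite{Me} Thm.~1.87). We read them off from explicit series expansions. The same expansions show that free $C^\infty$-rings are flat, which gives base change also for the derived functors.

\smallskip

Since 2017 the subject has been developed in much greater generality. Model structures on complexes in exact categories are built from cotorsion pairs in \cite{Ke1}, \cite{Ke2}; in the latter, cofibrant modules are treated as transfinite extensions of modules induced from flat objects. The closest later work is \cite{BKK}. Its Chapter~3 shows that simplicial objects in an additive category with a suitable projective class form a homotopical algebra context. Its Chapters~4 and~5 use Lawvere theories of homotopy polynomial type to embed simplicial $C^\infty$-rings into simplicial bornological algebras as $\infty$-categories (see also \cite{Sa}). These theories prove more than (A)--(D), and we neither use nor recover them. We also leave aside the examples of finite presentation and the definition of the stabilization that close \cite{BK}.

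The individual devices are old. Dimension shifting goes back to \cite{CE}, and for ordinary simplicial rings (B) is due to Quillen, who uses spectral sequences (\cite{Qu} \S II.6). That functors applied degreewise preserve homotopies was exploited by Dold (\cite{Do}). For expansions of smooth functions obtained from cut-off Fourier series see e.g.\ \cite{BFGR}. Our proof of (A) is a condensed form of the one in \cite{BK} \S\S2.3--2.5: the coreflection, the closedness of unions of kernels, the splitting of horn inclusions and the computation of pushout products come from there. The difference is that we split horns in vector spaces, so no homological algebra in quasi-abelian categories is required.

\medskip

The paper is laid out as follows. In section \ref{Families} we express strict exactness through bounded families of vectors. Part (A) is proved in sections \ref{Presentability} and \ref{Models}, and part (B) in section \ref{Flatness}. In section \ref{Fourier} we study free $C^\infty$-rings by means of Fourier series, and in sections \ref{Homotopies} and \ref{BaseChange} we deduce (C) and (D).

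\section{Modules in complete bornological spaces}

A {\it Banach disk} in a real vector space is a convex circled subset whose gauge makes its span a Banach space. A {\it complete bornological space} is a vector space with a class of {\it bounded} subsets, containing the points and stable under subsets, sums and dilations, such that each bounded set lies in a bounded Banach disk. The spans of bounded Banach disks are the {\it Banach pieces}; any two of them embed continuously into a third. With the bounded linear maps these spaces form a category $\CB$. We take two standard facts for granted (e.g.\ \cite{Me} \S1.3, \cite{PS}).
\begin{itemize}
\item[(F1)] $\CB$ is additive, complete, cocomplete and closed symmetric monoidal, with $V\ot V'$ representing the bounded bilinear maps on $V\times V'$.
\item[(F2)] A morphism is a {\it strict epimorphism}, i.e.\ a cokernel, if and only if each bounded subset of its target lies in the image of a bounded set.
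\end{itemize}
The colimit of a directed system of injections is clearly the union, a subset being bounded if it is bounded at some stage. We call this a {\it directed union}. For example, a direct sum is the directed union of its finite subsums.

\subsection{Bounded families}\label{Families}

We fix an infinite regular cardinal $\kappa$. The letters $S,T,U$ always denote sets of cardinality $<\kappa$, and all families of vectors are indexed by such sets.

If $(v_s)_{s\in S}$ is a bounded family in $V$ and $\lambda\in l^1(S)$, the series $\sum\lambda_sv_s$ converges absolutely in some Banach piece, and the sum does not depend on the piece. Such sums can be rearranged, and they commute with bounded linear and bilinear maps. Therefore
\begin{gather*}
h_S(V):=\hom(l^1(S),V)=\{\text{bounded families }(v_s)_{s\in S}\text{ in }V\},\\
l^1(S)\ot l^1(T)\cong l^1(S\times T).
\end{gather*}
In particular $h_S$ commutes with directed unions and direct sums, and $h_{\rm pt}(V)$ is the underlying vector space.

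The {\it hull} of a bounded family is the image of the closed unit ball under the corresponding map $l^1(S)\to V$. It is a bounded Banach disk, its gauge being the norm of a quotient of $l^1(S)$ by a closed subspace.

\begin{definition}
We write $\C=\CB^{<\kappa}$ for the full subcategory of those $V\in\CB$ that admit a strict epimorphism $\bigoplus_il^1(S_i)\to V$, with any number of summands. By (F2) this means that each bounded subset of $V$ lies in a hull.
\end{definition}

A null sequence $X\overset a\to Y\overset b\to Z$ in an additive category with kernels and cokernels is {\it strictly exact} if $X\to\ker b$ is a cokernel.

\begin{proposition}\label{Basic}
\begin{enumerate}
\item $\C$ is coreflective in $\CB$ and stable under $\ot$. Hence it is complete, stable under colimits, and closed symmetric monoidal.
\item For $V,V'\in\C$ each bounded subset of $V\ot V'$ lies in the hull of a family $(v_u\otimes v'_u)_{u\in U}$ with $(v_u)$ and $(v'_u)$ bounded.
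\item A null sequence in $\C$ is strictly exact if and only if every $h_S$ makes it exact.
\end{enumerate}
\end{proposition}
\begin{proof}
For $V\in\CB$ the subsets of hulls form a complete bornology; call the resulting space $V^\kappa$. It has the same bounded families and hulls as $V$, so it lies in $\C$. Morphisms carry hulls to hulls, so $V\mapsto V^\kappa$ is right adjoint to the inclusion.

By (F1) tensoring preserves cokernels, and by (F2) strict epimorphisms compose. So presentations of $V,V'\in\C$ give a strict epimorphism $\bigoplus_{i,j}l^1(S_i\times T_j)\to V\ot V'$. This proves 1, the internal hom of $\C$ being the coreflection of that of $\CB$. It also proves 2, because a bounded set lifts to a ball in a finite subsum.

Since $h_S$ preserves kernels, for 3 we must show that $a$ is a cokernel in $\C$ exactly when all $h_S(a)$ are onto. A morphism of $\C$ is a cokernel in $\C$ if and only if it is one in $\CB$, as $K\to X$ and $K^\kappa\to X$ have the same cokernel. Now apply (F2), noting that if bounded families lift, so do their hulls.
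\end{proof}

\subsection{Local presentability}\label{Presentability}

Let $A$ be a simplicial commutative monoid in $\C$. Its modules form a closed symmetric monoidal category $\Mod(A)$, with $(N\ot_AM)_n=N_n\ot_{A_n}M_n$. For $A=\R$ this is the category of simplicial objects in $\C$. Limits and colimits of modules are computed degreewise in $\C$, so strict exactness is also checked degreewise.

We regard a vector space $Q$ as a direct sum of copies of $\R$ in $\C$. All linear maps out of it are bounded, and $h_S(V\ot Q)=h_S(V)\otimes_\R Q$. The functor $h_S\colon\Mod(A)\to\SSet$ has the left adjoint
\[
L_S(K):=A\ot l^1(S)\ot\R[K],
\]
where $\R[K]$ is the simplicial vector space with basis $K$.

\begin{theorem}\label{ThmPresentable}
The categories $\C$ and $\Mod(A)$ are locally $\kappa$-presentable.
\end{theorem}
\begin{proof}
Let $(V_i)$ be a $\kappa$-directed system in $\C$, and let $V$ be its colimit as a vector space. Call a subset of $V$ bounded if it lies in the image of a bounded subset of some $V_i$. Such a set lies in the image of the unit ball under a composite $l^1(S)\to V_i\to V$. The kernel of this composite is a $\kappa$-directed union of closed subspaces, namely the kernels of the maps to the $V_j$, $j\geq i$. It is therefore closed: for $\kappa>\aleph_0$ each sequence in it lies in one of these subspaces, and for $\kappa=\aleph_0$ the set $S$ is finite. Hence $V$ is complete, and is the colimit in $\C$.

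A bounded family in $V$ lifts to a bounded family in some $V_i$. Fewer than $\kappa$ vectors of $V_i$ that vanish in $V$ vanish in a common $V_j$. Thus $h_S$ preserves $\kappa$-directed colimits. The $h_S$ are jointly faithful, and they detect isomorphisms by Prop.~\ref{Basic}(3), since an injective cokernel is invertible.

So the $l^1(S)$ form a strong generator of $\C$ consisting of $\kappa$-presentable objects. The same holds in $\Mod(A)$ for the $L_S(\Delta[n])$, which represent $M\mapsto h_S(M_n)$. A cocomplete category with such a generator is locally $\kappa$-presentable (\cite{AR} Thm.~1.20).
\end{proof}

\subsection{The model structure}\label{Models}

A morphism $f$ of simplicial objects, modules or monoids in $\C$ is a {\it weak equivalence} or a {\it fibration} if every $h_S(f)$ is one in $\SSet$. A module $N$ is {\it acyclic} if $0\to N$ is a weak equivalence.

For a class $J$ of morphisms, a {\it $J$-cell map} is a transfinite composition of pushouts of members of $J$. The {\it monoid axiom} asks that $J$-cell maps be weak equivalences when $J$ consists of all tensor products of trivial cofibrations with objects. We use two general results.
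\begin{itemize}
\item[(M1)] (Kan; \cite{Hi} Thm.~11.3.2.) Let $\mathcal M$ be a model category with generating cofibrations $I$ and generating trivial cofibrations $J$, and let $L\colon\mathcal M\rightleftarrows\mathcal N\colon h$ be an adjunction with $\mathcal N$ locally presentable. If $h$ takes $LJ$-cell maps to weak equivalences, then $LI$, $LJ$ generate a model structure on $\mathcal N$ whose weak equivalences and fibrations are detected by $h$.
\item[(M2)] (\cite{SS} Lemma 3.5.) In a cofibrantly generated model category with a closed symmetric monoidal structure, the pushout product axiom and the monoid axiom need only be checked for the generating (trivial) cofibrations.
\end{itemize}

\begin{theorem}\label{ThmModel}
With these weak equivalences and fibrations $\Mod(A)$ is a combinatorial simplicial monoidal model category, and the monoid axiom holds in it. The maps $L_S(\partial\Delta[m]\to\Delta[m])$ generate the cofibrations.
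\end{theorem}
\begin{proof}
An injective quasi-isomorphism of complexes of vector spaces splits. So, by the classical Dold--Kan correspondence, for each horn $\Lambda\subset\Delta[m]$ we have $\R[\Delta[m]]=\R[\Lambda]\oplus Q$ with $\pi_*Q=0$. Consider the maps
\begin{equation}\label{Horns}
N\ot\R[\Lambda]\longrightarrow N\ot\R[\Delta[m]],\qquad N\in\Mod(A).
\end{equation}
Any cell map built from them is an inclusion $M\to M\oplus\bigoplus_\alpha N_\alpha\ot Q_\alpha$ with $\pi_*Q_\alpha=0$. It is a weak equivalence, because $h_S$ of the complement is $\bigoplus_\alpha h_S(N_\alpha)\otimes_\R Q_\alpha$, which has no homotopy by the Eilenberg--Zilber and K\"unneth theorems.

The image under $L_S$ of a horn inclusion has the form (\ref{Horns}), and so has its tensor product with any module. Hence (M1), applied to $(h_S)_S\colon\Mod(A)\to\prod_S\SSet$ with $S$ running over the cardinals $<\kappa$, gives the model structure, and (M2) gives the monoid axiom.

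For maps $i,j$ of simplicial sets, the pushout product of $L_S(i)$ and $L_T(j)$ is $L_{S\times T}$ of the pushout product of $i$ and $j$. As $L_{S\times T}$ is left Quillen, (M2) reduces the pushout product axiom to the one in $\SSet$. Finally $L_{\rm pt}$ is a monoidal left Quillen functor, so the unit $A$ is cofibrant and the model structure is simplicial.
\end{proof}

\subsection{Flatness and dimension shifting}\label{Flatness}

An object of $\C$ or of $\Mod(A)$ is {\it flat} if tensoring with it (over $A$ in the second case) preserves strictly exact sequences. One criterion covers all the spaces we need.

\begin{definition}\label{Expansion}
An {\it absolute expansion} of $E\in\C$ consists of vectors $e_s\in E$ and bounded functionals $c_s\colon E\to\R$, $s\in S$, with the following property. For each bounded $D\subseteq E$ there are weights $w_s>0$ such that $(w_se_s)$ is bounded and
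\[
\sum_s|c_s(f)|/w_s\leq1,\qquad f=\sum_sc_s(f)e_s\qquad\text{for all }f\in D.
\]
\end{definition}
For example, the unit vectors and coordinates of $l^1(S)$ form an absolute expansion, with constant weights.

\begin{lemma}\label{FlatSpaces}
A space with an absolute expansion is flat. So is a directed union of flat spaces along split monomorphisms.
\end{lemma}
\begin{proof}
We use Prop.~\ref{Basic}(3) throughout. Let $X\overset a\to Y\overset b\to Z$ be strictly exact, and let $(z_t)_{t\in T}$ be a bounded family in $E\ot Y$ killed by $1\otimes b$. By Prop.~\ref{Basic}(2),
\[
z_t=\sum_u\lambda_{tu}\,f_u\otimes y_u,\qquad\sum_u|\lambda_{tu}|\leq1,
\]
with $(f_u)$ bounded and $\|y_u\|\leq1$ in some Banach piece of $Y$. Choosing weights for $D=\{f_u\}$ and expanding each $f_u$, we get
\[
z_t=\sum_sw_se_s\otimes y_{ts},\qquad
y_{ts}:=\sum_u\lambda_{tu}\frac{c_s(f_u)}{w_s}\,y_u=\frac{(c_s\otimes1)(z_t)}{w_s}.
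\]
The first expression for $y_{ts}$ gives $\sum_s\|y_{ts}\|\leq1$, and the second gives $b(y_{ts})=0$. So the bounded family $y_{ts}/\|y_{ts}\|$ (read as $0$ when $y_{ts}=0$) lifts to a bounded family $(x_{ts})$ in $X$. The vectors $\sum_s\|y_{ts}\|\,w_se_s\otimes x_{ts}$, $t\in T$, form a bounded lift of $(z_t)$.

If $E=\bigcup E_i$ along split monomorphisms, then $E\ot V$ is the directed union of the $E_i\ot V$. Thus $h_T(E\ot-)$ is a directed colimit of the functors $h_T(E_i\ot-)$, and the second claim follows.
\end{proof}

\begin{proposition}\label{FlatModules}
A module $M$ is flat if each $A_n$-module $M_n$ is isomorphic to $A_n\ot E_n$ with $E_n$ flat. Every cofibrant module is flat.
\end{proposition}
\begin{proof}
The first claim holds because $(N\ot_AM)_n\cong N_n\ot E_n$ naturally in $N$. In degree $n$ a generating cofibration is the inclusion of a summand whose complement is a sum of copies of $A_n\ot l^1(S)$. So if $0\to M$ is a cell map, then $M_n\cong A_n\ot\bigoplus_il^1(S_i)$, and $M$ is flat by Lemma \ref{FlatSpaces}. Every cofibrant module is a retract of such an $M$, and retracts of exact sequences are exact.
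\end{proof}

We now come to the central step.

\begin{proposition}\label{Shift}
If $M$ is flat, then $-\ot_AM$ preserves weak equivalences.
\end{proposition}
\begin{proof}
Fix $S$, and put $H_n(N):=\pi_nh_S(N\ot_AM)$ for $n\geq0$ and $H_{-1}:=0$. Factor a weak equivalence $f\colon N\to N'$ into a trivial cofibration $j\colon N\to N''$ and a trivial fibration $p\colon N''\to N'$. Every $h_T(p)$ is a surjective weak equivalence, so $K:=\ker p$ is acyclic and $0\to K\to N''\to N'\to0$ is strictly exact. By flatness it stays so after tensoring with $M$, and by the monoid axiom $H_*(j)$ is invertible. Hence for $n\geq0$ we have exact sequences
\begin{equation}\label{Long}
H_n(K)\longrightarrow H_n(N)\overset{f_*}\longrightarrow H_n(N')\longrightarrow H_{n-1}(K).
\end{equation}
First take $N=0$. Then (\ref{Long}) embeds $H_n$ of an arbitrary acyclic module into $H_{n-1}$ of another acyclic module. By induction on $n$, all $H_n$ vanish on all acyclic modules. So for an arbitrary $f$ the outer terms of (\ref{Long}) are zero.
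\end{proof}

\begin{theorem}\label{ThmInvariance}
If $A\to B$ is a weak equivalence of simplicial commutative monoids in $\C$, then extension and restriction of scalars form a Quillen equivalence $\Mod(A)\rightleftarrows\Mod(B)$.
\end{theorem}
\begin{proof}
Restriction along any morphism of monoids preserves and reflects fibrations and weak equivalences, so it is right Quillen. For cofibrant $M$ the unit $M=A\ot_AM\to B\ot_AM$ is a weak equivalence by Prop.~\ref{FlatModules} and \ref{Shift}. Hence a map $B\ot_AM\to N$ is a weak equivalence if and only if its adjoint $M\to N$ is one.
\end{proof}

\section{Rings of smooth functions}

From now on $\kappa=\aleph_1$, so that $\C$ consists of the {\it locally separable} spaces.

\subsection{Free $C^\infty$-rings and Fourier series}\label{Fourier}

The free $C^\infty$-ring $C^\infty(\R^X)$ on an arbitrary set $X$ consists of the functions on $\R^X$ that depend smoothly on finitely many coordinates. Morphisms $C^\infty(\R^X)\to C^\infty(\R^Y)$ are substitutions of elements of $C^\infty(\R^Y)$ for the coordinates $x\in X$, and coproducts correspond to disjoint unions.

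A subset is bounded in the {\it pre-compact bornology} if it lies in $C^\infty(\R^{X'})$ for a finite $X'\subseteq X$ and is pre-compact there. By Arzel\`a--Ascoli the latter means that each partial derivative is uniformly bounded on each compact set. Closed bounded disks in $C^\infty(\R^{X'})$ are Banach disks, so we obtain a complete bornological space
\[
\E(X):=\Cpt(C^\infty(\R^X)),\qquad \E(n):=\E(\{1,\dots,n\}).
\]
Multiplication and substitutions are bounded by the Leibniz and chain rules.

\smallskip

Choose a smooth $\chi$ with compact support in $(-1,1)$ and $\sum_{j\in\mathbb Z}\chi(x-j)^2=1$. Let $\tau_1=1/\sqrt2$, $\tau_{2l}=\cos\pi lx$, $\tau_{2l+1}=\sin\pi lx$ ($l\geq1$) be the orthonormal trigonometric system of period $2$. Let $I:=\mathbb Z\times\mathbb Z_{\geq1}$. For $i=(j,k)\in I$ and $\ii=(i_1,\dots,i_n)\in I^n$, with $i_r=(j_r,k_r)$, put
\[
e_i(x):=\chi(x-j)\tau_k(x),\qquad e_\ii(x):=\prod_re_{i_r}(x_r),\qquad c_\ii(f):=\int_{\R^n}fe_\ii .
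\]

\begin{lemma}\label{FourierLemma}
For $n\geq1$ the pairs $(e_\ii,c_\ii)$ form an absolute expansion of $\E(n)$. The weights can be taken of the form $w_\ii=w_{i_1}\cdots w_{i_n}$, with $(w_ie_i)_{i\in I}$ bounded in $\E(1)$.
\end{lemma}
\begin{proof}
Let $D\subseteq\E(n)$ be bounded, and put $\epsilon_{(j,k)}:=2^{-|j|}k^{-2}/5$, so that $\sum_i\epsilon_i<1$. For fixed $j_1,\dots,j_n$ the $c_\ii(f)$ are the Fourier coefficients of $f\prod_r\chi(x_r-j_r)$ on the cube $\prod_r[j_r-1,j_r+1]$. By integration by parts they decay faster than any power of $k_1\cdots k_n$, uniformly in $f\in D$. So for each integer $m\geq0$ there is a constant $C_m\geq m!$ such that
\begin{equation}\label{Decay}
|c_\ii(f)|\leq C_m\prod_r\epsilon_{i_r}k_r^{-m}\qquad\text{if }f\in D\text{ and all }|j_r|\leq m.
\end{equation}
Define
\[
w_{(j,k)}:=\inf_{m\geq|j|}C_mk^{-m}\ \geq\ \exp(-k)>0.
\]
For fixed $j$ this decays faster than any power of $k$, while each derivative of $e_{(j,k)}$ grows at most polynomially in $k$. A compact set meets the supports for only finitely many $j$. Hence $(w_ie_i)$ is bounded, and so is $(w_\ii e_\ii)$.

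Given $\ii$ and any integers $m_r\geq|j_r|$, inequality (\ref{Decay}) with $m=\max_rm_r$ gives $|c_\ii(f)|\leq\prod_r\epsilon_{i_r}C_{m_r}k_r^{-m_r}$. Taking infima we get $|c_\ii(f)|\leq w_\ii\prod_r\epsilon_{i_r}$, so $\sum_\ii|c_\ii(f)|/w_\ii\leq1$.

Thus $\sum c_\ii(f)e_\ii$ converges in $\E(n)$, and we may compute it pointwise. By Fourier inversion the sum over $k_1,\dots,k_n$ is $f\prod_r\chi(x_r-j_r)^2$, and these functions add up to $f$.
\end{proof}

\begin{proposition}\label{FreeRings}
Each $\E(X)$ lies in $\C$ and is flat. The functor $\Cpt$, from free $C^\infty$-rings to commutative monoids in $\C$, preserves finite coproducts and is fully faithful.
\end{proposition}
\begin{proof}
By Lemma \ref{FourierLemma} each bounded subset of $\E(n)$ lies in the hull of a countable family, so $\E(n)\in\C$. The space $\E(X)$ is the directed union of the $\E(X')$, with $X'\subseteq X$ finite, and the inclusions are split by setting coordinates to zero. So $\E(X)$ lies in $\C$, and it is flat by Lemma \ref{FlatSpaces}.

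Let $\mu\colon\E(1)^{\widehat\otimes n}\to\E(n)$ send $f_1\otimes\dots\otimes f_n$ to $\prod_rf_r(x_r)$. By the product form of the weights,
\[
\sigma(f):=\sum_\ii c_\ii(f)\,e_{i_1}\otimes\dots\otimes e_{i_n}
\]
converges, and $\sigma(D)$ lies in the hull of the bounded family $(w_{i_1}e_{i_1}\otimes\dots\otimes w_{i_n}e_{i_n})$. So $\sigma$ is a bounded linear map, and $\mu\sigma={\rm id}$. Since $c_\ii(\prod_rf_r(x_r))=\prod_rc_{i_r}(f_r)$, the expansion in $\E(1)$ shows that $\sigma\mu$ fixes elementary tensors. By the universal property of $\ot$ it is the identity. Hence $\E(X)\ot\E(Y)\cong\E(X\sqcup Y)$ for finite $X,Y$, and by passing to colimits for all $X,Y$. Also $\E(\emptyset)=\R$, so finite coproducts are preserved.

Faithfulness is clear. For fullness we use a classical argument (cf.\ \cite{MS} Problem 1-C). Let $\phi\colon\E(X)\to\E(Y)$ be any homomorphism of $\R$-algebras, let $y\in\R^Y$, and define $a\in\R^X$ by $a_x:=\phi(x)(y)$. By Hadamard's lemma every $f\in\E(X)$ is a finite sum $f(a)+\sum_x(x-a_x)g_x$ with $g_x\in\E(X)$. Therefore $\phi(f)(y)=f(a)$, i.e.\ $\phi$ is the substitution $x\mapsto\phi(x)$.
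\end{proof}

\subsection{Simplicial homotopies}\label{Homotopies}

A morphism $A\to A'$ of simplicial $C^\infty$-rings is {\it almost free} if each $A'_n$ is the coproduct of $A_n$ and a free ring $C^\infty(\R^{Y_n})$, and the degeneracies map $Y_n$ into $Y_{n+1}$. A simplicial $C^\infty$-ring $A$ is almost free if $\R\to A$ is. We use two more general results.
\begin{itemize}
\item[(M3)] (\cite{Qu} \S II.4.) Like simplicial algebras of any algebraic theory, simplicial $C^\infty$-rings form a simplicial model category, with the weak equivalences and fibrations of the underlying simplicial sets. Almost free objects are cofibrant. All objects are fibrant, being simplicial groups.
\item[(M4)] (Whitehead's theorem; e.g.\ \cite{GJ} \S\S II.1, II.3.) In a simplicial model category, a weak equivalence between objects that are cofibrant and fibrant is invertible up to simplicial homotopy.
\end{itemize}

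\begin{theorem}\label{ThmEmbedding}
Applied degreewise, $\Cpt$ is a fully faithful functor from almost free simplicial $C^\infty$-rings to simplicial commutative monoids in $\C$. It preserves finite coproducts, and it preserves and reflects weak equivalences and trivial fibrations.
\end{theorem}
\begin{proof}
Full faithfulness and preservation of coproducts follow from Prop.~\ref{FreeRings}. Reflection is clear, because $h_{\rm pt}\Cpt(A)$ is the underlying simplicial set of $A$.

Since $(A\otimes\Delta[1])_n=\coprod_{\alpha\colon[n]\to[1]}A_n$, a simplicial homotopy between $f,g\colon A\to A'$ is a collection of morphisms $H_\alpha\colon A_n\to A'_n$, equal to $f_n$ and $g_n$ for the two constant $\alpha$, such that
\[
\theta^*\circ H_\alpha=H_{\alpha\theta}\circ\theta^*\qquad\text{for all }\theta\colon[m]\to[n].
\]
Homotopies of simplicial sets have the same description, and any functor preserves these equations. By (M3) and (M4) a weak equivalence $\phi$ of almost free rings is a simplicial homotopy equivalence. Hence so is $h_S\Cpt(\phi)$ for every $S$.

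If $\phi$ is a trivial fibration, it also has a section, its target being cofibrant. Then $h_S\Cpt(\phi)$ is a surjection of simplicial groups, and so a fibration.
\end{proof}

\subsection{Modules and base change}\label{BaseChange}

It remains to put the pieces together.

\begin{theorem}\label{ThmMain}
For any functorial almost free resolution $\widetilde A\to A$, the assignment $A\mapsto\Mod(\Cpt(\widetilde A))$ is a pseudo-functor from simplicial $C^\infty$-rings to model categories and Quillen adjunctions. It takes weak equivalences to Quillen equivalences.

Suppose that $A''\leftarrow A\to A'$ are almost free morphisms between almost free simplicial $C^\infty$-rings, with pushout $A'''$. Write $B,B',B'',B'''$ for the images of these rings under $\Cpt$. Then for every $M\in\Mod(B'')$ the natural morphism of $B'$-modules
\begin{equation}\label{BC}
B'\ot_BM\longrightarrow B'''\ot_{B''}M
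\end{equation}
is an isomorphism. The two restrictions and the two extensions of scalars in (\ref{BC}) preserve all weak equivalences, so base change holds for the derived functors as well.
\end{theorem}
\begin{proof}
Extension of scalars is pseudo-functorial and left Quillen. A weak equivalence induces a weak equivalence of resolutions, by the two-out-of-three axiom, and hence a Quillen equivalence, by Theorems \ref{ThmEmbedding} and \ref{ThmInvariance}.

In degree $n$ the rings $A,A',A'',A'''$ are free on sets of the form $X$, $X\sqcup Y$, $X\sqcup Z$, $X\sqcup Y\sqcup Z$, and the morphisms are given by the inclusions. By Prop.~\ref{FreeRings},
\[
B'_n\cong\E(Y)\ot B_n,\qquad B'''_n\cong\E(Y)\ot B''_n,
\]
and under these identifications (\ref{BC}) is the identity of $\E(Y)\ot M_n$. As $\E(Y)$ is flat, Prop.~\ref{FlatModules} shows that $B'$ is flat over $B$ and $B'''$ is flat over $B''$. So both extensions of scalars preserve weak equivalences by Prop.~\ref{Shift}. The restrictions do so by definition.
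\end{proof}

\end{document}
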